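\documentclass{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\PS}{[\![\tau]\!]}

\title{Necessary and Sufficient Conditions for the\\ Cancellation of Segre Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
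\maketitle

\section{Introduction}
A closed embedding $X\to Y$ of schemes over a field $k$ has a Segre class $s(X,Y)\in A_*X$ \cite[4.2]{Fulton}. Schemes over $k$ will be separated and of finite type, and $k$ is arbitrary except where we restrict it.

Let $Z$ be a scheme of pure dimension $m$, let $Y\to Z$ be a regular embedding of codimension $d\geq1$ with normal bundle $N$, and let $X$ be a closed subscheme of $Y$. We write $J\subset I$ for the ideals of $Y$ and $X$ in $Z$. Segre classes are often easier to compute in $Z$ than in $Y$, so one would like to use the \emph{cancellation formula}
\begin{equation}\label{eq-cancel}
s(X,Y)=c(N|_X)\cap s(X,Z).
\end{equation}
It holds when $Y\to Z$ is the zero section of a vector bundle \cite[4.2.7]{Fulton}, and fails when $X$ is a singular point of a plane curve. The most general earlier result that we know of is due to Lowengrub.

\begin{prop}[\cite{Low}]\label{prop-low}
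Formula \eqref{eq-cancel} holds if $Y$ and $Z$ are smooth. It also holds if $k$ has characteristic zero, $X$, $Y$ and $Z$ are varieties, and at every closed point the embedding $Y\to Z$ is formally isomorphic to a section of a smooth morphism $P\to Y$.
\end{prop}

The proof of the second statement uses functorial resolution of singularities. It leaves open both the case of positive characteristic and the question of which hypothesis is really needed. We settle both, beginning with a single subscheme $X$.

\begin{thm}\label{thm-single}
Let $K\subset C_XZ$ be the preimage of the zero section under the natural map $C_XZ\to N|_X$. Let $\Delta\subset X$ be the image of the union of the irreducible components of $K$ of dimension greater than $\dim Y$. Then
\[
s(X,Y)-c(N|_X)\cap s(X,Z)
\]
is represented by a cycle supported on $\Delta$, in which every component of $\Delta$ of maximal dimension has a positive coefficient.

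In particular \eqref{eq-cancel} holds if $\dim K\leq\dim Y$, and for projective $X$ it holds only in that case.
\end{thm}

Proposition \ref{prop-defect} gives an exact formula for the difference, and applies to embeddings which are not regular.

Call $Y\to Z$ \emph{cancellative} if \eqref{eq-cancel} holds for every closed subscheme $X\subset Y$. Our main result determines these embeddings. A bar denotes the integral closure of an ideal, and $e$ denotes Hilbert--Samuel multiplicity.

\begin{thm}\label{thm-main}
The following are equivalent.
\begin{enumerate}
\item The embedding $Y\to Z$ is cancellative.
\item For every closed point $y\in Y$ and every $\fm_y$-primary ideal $I\supset J$ of $\OO_{Z,y}$, we have $e(I)=e(I/J)$.
\item For every closed point $y\in Y$, every ideal $I\supset J$ of $\OO_{Z,y}$ and every $b\geq1$, we have $J\cap I^b\subset\overline{JI^{b-1}}$.
\end{enumerate}
They imply the next condition, and are equivalent to it if $k$ is infinite.
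\begin{enumerate}
\item[4.] For every closed point $y\in Y$ and every ideal $I\supset J$ of $\OO_{Z,y}$, we have $\overline{I/J}=\overline I/J$.
\end{enumerate}
\end{thm}

Proposition \ref{prop-low} follows, over any field and for schemes which may be reducible or nonreduced (corollary \ref{cor-retraction}).

A cancellative embedding may cease to be so after multiplication by $\Aff^1$ (example \ref{ex-cusp}). Those which remain cancellative have a geometric description, and can be recognized by a single computation. Suppose that $k$ is algebraically closed, and let $\Lambda$ be the integral closure of $k\PS$ in an algebraic closure $\Omega$ of $k(\!(\tau)\!)$. An \emph{arc} is a $k$-morphism from $\Spec k\PS$. We say that an arc $\gamma$ in $Z$ \emph{lifts to} $Y$ if, whenever $\gamma$ lies in $Y$ modulo $\tau^\beta$ with $\beta\geq1$, some point of $Y(\Lambda)$ is congruent to $\gamma$ modulo $\tau^\beta$.

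\begin{thm}\label{thm-stable}
Let $k$ be algebraically closed. The following are equivalent.
\begin{enumerate}
\item $Y\times T\to Z\times T$ is cancellative for every pure dimensional scheme $T$.
\item The cancellation formula holds for $X\subset Y\times\Aff^1\subset Z\times\Aff^1$ whenever $X\cong\Spec k[\tau]/(\tau^n)$ for some $n$.
\item Every arc in $Z$ lifts to $Y$.
\end{enumerate}
These conditions are local on $Z$. Suppose that $Z$ is closed in $\Aff^r$ and $Y\neq\emptyset$, and let $\fc_0,\dots,\fc_D$ be the ideals given by the Taylor expansion of the Chow form of $Y_{\red}$ (section \ref{sec-chow}). Then they are also equivalent to
\begin{enumerate}
\item[4.] $\fc_0\OO_Z\subset\overline{\fc_1J+\fc_2J^2+\dots+\fc_DJ^D}$.
\end{enumerate}
If moreover $k=\CC$ and $t=(t_1,\dots,t_l)$ generates $J$, they are equivalent to
\begin{enumerate}
\item[5.] Every point of $Y$ has a Euclidean neighborhood in $Z$ on which $\dist(z,Y)\leq C|t(z)|$ for some constant $C$.
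\end{enumerate}
\end{thm}

We call such an embedding \emph{stably cancellative}. We do not have a finite test like condition 4 for plain cancellativity. However, in characteristic zero a cancellative embedding is stably cancellative away from finitely many points (proposition \ref{prop-finite}).

These criteria apply far beyond formal products. As an example, in section \ref{sec-linear} we prove a Bertini theorem in every characteristic.

\begin{thm}\label{thm-bertini}
Let $k$ be algebraically closed, let $Z\subset\PP^r$ be any locally closed subscheme of pure dimension $m$, and let $1\leq d\leq m$. For a general linear subspace $L$ of codimension $d$, the embedding $Z\cap L\to Z$ is regular and stably cancellative. Thus, if $h$ is the hyperplane class,
\[
s(X,Z\cap L)=(1+h)^d\cap s(X,Z)\qquad\text{for every closed subscheme }X\subset Z\cap L.
\]
\end{thm}

Here $L$ is chosen before $X$, and $Z$ need not be a formal product along $Z\cap L$ (example \ref{ex-whitney}). Over $\CC$, we also prove cancellation for sections transverse to a Whitney stratification (corollary \ref{cor-whitney}).

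The proofs use no resolution of singularities. We deform $Z$ to the normal cone of $Y$, carrying $X$ along. The failure of \eqref{eq-cancel} is then a sum of positive contributions from the components of an exceptional divisor which lie in the special fiber. The absence of such components can be expressed by inclusions of ideals, and these inclusions survive the passage from $I+\fm^n$ to $I$. This reduces a global question to subschemes supported at one point.

\subsection{Acknowledgments}
We record here where the ideas come from. The problem is taken from \cite{Low}. For $X$ supported at a point, theorem \ref{thm-single} is a known fact of multiplicity theory, which goes back to Rees \cite{Rees}; see also \cite{FV}. Condition 3 of theorem \ref{thm-main} weakens the equality $J\cap I^b=JI^{b-1}$ of Valabrega and Valla \cite{VV}.

Detecting vertical exceptional components by positivity is the mechanism behind Teissier's principle of specialization of integral dependence \cite{Teissier} and its extensions \cite{GG,PTUV,CRC}. Those papers treat local multiplicities, for a hypersurface which does not contain the subscheme. Cid-Ruiz \cite{CR} shows that Segre classes detect integral dependence between two subschemes of one projective scheme.

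The use of Chow forms to estimate distances, and the ideal $\fc_0$, come from the work on effective \L ojasiewicz inequalities \cite{JKS,Kollar}. There are earlier Bertini theorems in which $X$, or its ideal, is fixed before the section is chosen: see \cite{Harris} for Segre classes and \cite{HU} for integral closures. Over $\CC$, a metric estimate for general hyperplanes, closely related to condition 5, is proved in \cite{EMP}. The minimization in the proof of corollary \ref{cor-whitney} is Ekeland's \cite{Ekeland}.

\section{The Case of a Single Subscheme}
We will use the following standard facts about an ideal $\fa$ in a Noetherian ring $S$ \cite[Chapters 1, 6 and 8]{HS}.
\begin{itemize}
\item Integral closure commutes with localization.
\item An element $f$ lies in $\overline\fa$ if and only if $v(f)\geq v(\fa)$ for every homomorphism from $S$ to a discrete valuation ring with valuation $v$. If $(S,\fm)$ is local then local homomorphisms suffice, and hence $\overline\fa=\bigcap_n\overline{\fa+\fm^n}$.
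\item If $P\to\Spec S$ is proper and surjective and $f$ is a section of $\fa\OO_P$, then $f\in\overline\fa$.
\item If $S$ is local of dimension $n$ with infinite residue field and $\fa$ is $\fm$-primary, then $\fa$ has a reduction generated by $n$ elements. That is, $\fa$ is integral over an ideal generated by $n$ of its elements.
\end{itemize}

For the moment let $Y$ be any nowhere dense closed subscheme of $Z$, and put $C=C_YZ$. We regard $X\subset Y$ as a subscheme of $C$ through the zero section. Consider the deformation to the normal cone
\[
M=\Spec\mathcal R,\qquad \mathcal R=\bigoplus_{a\in\mathbb Z}J^au^{-a}\subset\OO_Z[u,u^{-1}],
\]
where $J^a=\OO_Z$ for $a\leq0$. It has pure dimension $m+1$ and is flat over the $u$-line, with fibers $C$ at $u=0$ and $Z$ at $u=1$. Let $\II\subset\mathcal R$ be the ideal generated by $I$ and $Ju^{-1}$. Since $J\subset I$, the coefficient of $u^{-a}$ in $\II^b$ is
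\begin{equation}\label{eq-pieces}
(\II^b)_a=\sum_{j=0}^bI^{b-j}J^jJ^{a-j}=
\begin{cases}I^b& a\leq0,\\ J^aI^{b-a}&0\leq a\leq b,\\ J^a& a\geq b.\end{cases}
\end{equation}
In particular $\II$ defines $X\times\Aff^1$.

Let $B$ be the blowup of $M$ along $\II$, let $\eta:E\to X\times\Aff^1$ be the exceptional divisor, and put $\xi=c_1(\OO_B(-E))$. The fibers $B_0$ and $B_1$ at $u=0$ and $u=1$ are Cartier divisors on $B$. We have $B_1=\Bl_XZ$, and $B_0\setminus E=C\setminus X$. Therefore
\[
[B_0]=[\Bl_XC]+\sum_im_i[V_i],\qquad m_i>0,
\]
where the $V_i$ are the components of $B_0$ contained in $E$. Both $E$ and $B_0$ have pure dimension $m$, so the $V_i$ are also the components of $E$ on which $u$ vanishes. We define the \emph{defect locus} to be the closed set
\[
\Delta(X)=\bigcup_i\eta(V_i)\subset X\times\{0\}=X.
\]
Its formation commutes with restriction to open subsets of $Z$.

\begin{prop}\label{prop-defect}
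In $A_*X$ we have
\[
s(X,C)-s(X,Z)=\sum_im_i\,\eta_*\Big(\sum_{j\geq1}\xi^j\cap[V_i]\Big).
\]
The right side is represented by a cycle supported on $\Delta(X)$, in which every component of $\Delta(X)$ of maximal dimension has a positive coefficient.
\end{prop}

\begin{proof}
For $p=0,1$ let $\iota_p^*:A_*(X\times\Aff^1)\to A_*X$ be the Gysin map of the fiber $u=p$. The two maps agree, since both are inverse to flat pullback. Intersections with Cartier divisors commute with each other and satisfy the projection formula \cite[2.3, 2.4]{Fulton}. Hence
\[
\sigma_p:=\eta_*\Big(\sum_{j\geq0}\xi^j\cap(E\cdot[B_p])\Big)=\iota_p^*\eta_*\Big(\sum_{j\geq0}\xi^j\cap[E]\Big),
\]
and so $\sigma_0=\sigma_1$. Now $X$ is nowhere dense in $Z$ and in $C$, and $E\cdot[V_i]=-\xi\cap[V_i]$. The blowup formula for Segre classes \cite[Lemma 4.2, Corollary 4.2.2]{Fulton} therefore gives
\[
\sigma_1=s(X,Z),\qquad \sigma_0=s(X,C)-\sum_im_i\,\eta_*\Big(\sum_{j\geq1}\xi^j\cap[V_i]\Big).
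\]
This proves the formula.

Put $W_i=\eta(V_i)$, so that $\dim W_i<m$. The class $\eta_*(\xi^j\cap[V_i])$ comes from $A_{m-j}W_i$, so it vanishes if $m-j>\dim W_i$. If $m-j=\dim W_i$, it is $[W_i]$ times the $\xi$-degree of the generic fiber of $V_i\to W_i$. This degree is positive because $\OO_B(-E)$ is relatively ample.
\end{proof}

Next we describe the defect locus without reference to $B$.

\begin{lem}\label{lem-inclusions}
The set $\Delta(X)$ is empty if and only if
\begin{equation}\label{eq-inclusions}
J^a\cap I^b\subset\overline{J^aI^{b-a}}\qquad\text{for all }1\leq a\leq b.
\end{equation}
\end{lem}

\begin{proof}
We may assume that $Z$ is affine. Suppose that $\Delta(X)$ is empty, and let $\tilde B$ be the normalization of $B_{\red}$. A prime divisor of $\tilde B$ lying over $E$ maps onto a component of $E$, so $u$ is a unit at its generic point. Let $f\in J^a\cap I^b$ and put $g=fu^{-a}\in\mathcal R$. Since $u^ag\in\II^b$, the function $g$ belongs to the invertible ideal $\II^b\OO_{\tilde B}$ at every point of codimension one. By normality it does so everywhere. Thus $g\in\overline{\II^b}$, and there is an equation
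\[
g^l+a_1g^{l-1}+\dots+a_l=0,\qquad a_i\in\II^{bi}.
\]
By \eqref{eq-pieces}, its coefficient of $u^{-al}$ is an equation of integral dependence for $f$ over $J^aI^{b-a}$.

Conversely, assume \eqref{eq-inclusions}, and suppose that $u$ vanishes on a component of $E=\Proj G$, where $G=\bigoplus_b\II^b/\II^{b+1}$. The ring $G$ is bigraded, so its minimal primes are bihomogeneous, and one of them contains $u$. Choose a bihomogeneous element $g^*$ which is outside this prime and inside all the other minimal primes. Then $ug^*$ is nilpotent and $g^*$ is not. After replacing $g^*$ by a power, we have $u^ng^*=0$ for all large $n$.

Represent $g^*$ by $g=fu^{-a}\in\II^b$. Then $u^ng\in\II^{b+1}$ for large $n$, so $f\in I^{b+1}$ by \eqref{eq-pieces}. Since $g\notin\II^{b+1}$, the same formula forces $1\leq a\leq b$. By hypothesis $f$ is integral over $J^aI^{b+1-a}$, so $g$ is integral over $\II^{b+1}$. An equation of integral dependence of degree $l$ gives
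\[
g^l\in\sum_{i\geq1}\II^{(b+1)i}g^{l-i}\subset\II^{bl+1}.
\]
Thus $g^*$ is nilpotent, which is a contradiction.
\end{proof}

For a regular embedding the criterion simplifies. Note that
\[
K=\Spec\bigoplus_bI^b/(I^{b+1}+JI^{b-1})\ \supset\ C_XY=\Spec\bigoplus_bI^b/(I^{b+1}+J\cap I^b),
\]
where in degree zero both rings are $\OO_X$.

\begin{lem}\label{lem-regular}
Let $Y\to Z$ be a regular embedding of codimension $d$. The following are equivalent.
\begin{enumerate}
\item $\Delta(X)=\emptyset$.
\item $J\cap I^b\subset\overline{JI^{b-1}}$ for all $b\geq1$.
\item $K$ and $C_XY$ have the same underlying set.
\item $\dim K\leq m-d$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $Z$ is affine and $J=(t_1,\dots,t_d)$. Lemma \ref{lem-inclusions} shows that 1 implies 2. Assume 2 and let $f\in J\cap I^b$. An equation of integral dependence gives $f^l\in JI^{bl-1}$, so the class of $f$ is nilpotent on $K$. This proves 3. Condition 4 follows from 3 because $C_XY$ has pure dimension $m-d$.

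Finally, assume 4. The ring $G/uG$ is generated over $\OO_X$ by the degree one classes of the elements of $I$ and of the $t_iu^{-1}$. It is therefore a quotient of a polynomial ring in $d$ variables over $\bigoplus I^b/I^{b+1}$. The degree one class of $t_i=u\cdot t_iu^{-1}$ is zero in $G/uG$. Hence $\Spec G/uG$ embeds in $K\times\Aff^d$ and has dimension at most $m$. It cannot contain the cone over any $V_i$, since that cone has dimension $m+1$. So $\Delta(X)$ is empty.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-single}]
The components of $K$ are subcones, so $\Delta$ is closed. Applying lemma \ref{lem-regular} to open subsets of $Z$ shows that $\Delta=\Delta(X)$. Here $C=N$, and
\begin{equation}\label{eq-bundle}
s(X,Y)=c(N|_X)\cap s(X,N)
\end{equation}
by \cite[4.2.7]{Fulton}. So the difference in the theorem is $c(N|_X)$ capped with the class in proposition \ref{prop-defect}. This operation preserves the support condition and the top dimensional part. If $X$ is projective and $\Delta\neq\emptyset$, that part has positive degree, so the difference is nonzero.
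\end{proof}

\section{Reduction to the Zero Dimensional Case}
Although $X$ may have very few nonzero cycle classes, every point of $X$ is approximated by finite subschemes, and for these the converse in theorem \ref{thm-single} applies. We carry out this reduction without assuming regularity.

\begin{prop}\label{prop-reduction}
Let $Y$ be a nowhere dense closed subscheme of $Z$. The following are equivalent.
\begin{enumerate}
\item $s(X,Z)=s(X,C_YZ)$ for every closed subscheme $X\subset Y$.
\item The same equality holds whenever $X$ is supported at one closed point.
\item The inclusions \eqref{eq-inclusions} hold for every closed point $y\in Y$ and every ideal $I\supset J$ of $\OO_{Z,y}$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly 1 implies 2. Lemma \ref{lem-inclusions} and proposition \ref{prop-defect} show that 3 implies 1.

Assume 2, and let $I\supset J$ be a proper ideal of $\OO_{Z,y}$. The ideal $I_n=I+\fm_y^n$ defines a subscheme $X_n\subset Y$ supported at $y$. As $A_0X_n=\mathbb Z$, proposition \ref{prop-defect} forces $\Delta(X_n)=\emptyset$. By lemma \ref{lem-inclusions},
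\[
J^a\cap I^b\subset J^a\cap I_n^b\subset\overline{J^aI_n^{b-a}}\subset\overline{J^aI^{b-a}+\fm_y^n}.
\]
Intersecting over all $n$ gives 3.
\end{proof}

From now on $Y\to Z$ is again regular of codimension $d$. We need one more lemma.

\begin{lem}\label{lem-closure}
Let $J\subset I$ be ideals in a Noetherian ring, let $f$ be integral over $I$ modulo $J$, and put $I'=I+(f)$. If $J\cap I'^{\,b}\subset\overline{JI'^{\,b-1}}$ for all $b\geq1$, then $f\in\overline I$.
\end{lem}

\begin{proof}
There are elements $a_i\in I^i$ such that $g=f^b+a_1f^{b-1}+\dots+a_b$ lies in $J$, and hence in $J\cap I'^{\,b}$. Suppose that $v(f)<v(I)$ for some homomorphism to a discrete valuation ring. Then $v(g)=bv(f)$ and $v(I')=v(f)<v(J)$. But the hypothesis gives $v(g)\geq v(J)+(b-1)v(f)>bv(f)$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-main}]
For $X$ supported at $y$ we have $s(X,Y)=e(I/J)[y]$ and $s(X,Z)=e(I)[y]$ \cite[4.3]{Fulton}. So 1 implies 2. By \eqref{eq-bundle} and proposition \ref{prop-reduction}, 2 implies 3. By lemma \ref{lem-regular} and theorem \ref{thm-single}, 3 implies 1. Lemma \ref{lem-closure} shows that 3 implies 4, since the inclusion $\overline I/J\subset\overline{I/J}$ always holds.

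Let $k$ be infinite and assume 4. Let $I\supset J$ be $\fm_y$-primary, and choose $x_1,\dots,x_{m-d}\in I$ which generate a reduction of $I/J$. By 4, the ideal $I$ is integral over $(x_1,\dots,x_{m-d})+J$. Hence
\[
I^b=(x_1,\dots,x_{m-d})I^{b-1}+JI^{b-1}
\]
for all large $b$. The degree one classes of the $x_i$ therefore cut the cone $K$ down to its vertex, so $\dim K\leq m-d$. Theorem \ref{thm-single} now gives 2.
\end{proof}

The implications among conditions 2, 3 and 4 were proved for one point $y$ at a time.

\begin{cor}\label{cor-retraction}
Suppose that the surjection $\hat\OO_{Z,y}\to\hat\OO_{Y,y}$ has a section which is a ring homomorphism. Then conditions 2, 3 and 4 of theorem \ref{thm-main} hold at $y$. In particular the second statement of proposition \ref{prop-low} is true over every field and for every pure dimensional $Z$.
\end{cor}

\begin{proof}
Let $\rho$ be the section and put $\fa=\hat I/\hat J$. Then $\hat I=\rho(\fa)+\hat J$, so $\hat I^b\subset\rho(\fa^b)+\hat J\hat I^{b-1}$. Write an element of $\hat J\cap\hat I^b$ as $\rho(g)+g'$ with $g'\in\hat J\hat I^{b-1}$. Reducing modulo $\hat J$ gives $g=0$. By faithful flatness $J\cap I^b=JI^{b-1}$. In the situation of proposition \ref{prop-low}, the morphism $P\to Y$ provides $\rho$.
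\end{proof}

By formal smoothness, such a section always exists at a smooth point of $Y$.

\section{The Stable Case}
In this section $k$ is algebraically closed.

\subsection{Preliminaries}
\subsubsection{Arcs}
Let $v$ be the valuation on $\Omega$ with $v(\tau)=1$. Its valuation ring is $\Lambda$ and its residue field is $k$. For an arc or a $\Lambda$-point $\gamma$, we write $v_\gamma(\fa)$ for the valuation of the pullback of an ideal $\fa$. The \emph{center} of an arc is the image of the closed point. An arc is \emph{immersed} if its derivative at $\tau=0$ is nonzero. We use three elementary facts.

First, arcs suffice in the valuative criterion for an ideal $\fa$ on an affine scheme over $k$. Indeed, suppose that $f\notin\overline\fa$. Then either $\fa$ vanishes on a reduced component on which $f$ does not, or $f$ has smaller order than $\fa$ along a prime divisor of the normalized blowup. Take a constant arc at a general point of that component, or an arc transverse to that divisor at a general point.

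Second, let $\rho\in k\PS$ be nonzero and of positive order. Then $k\PS$ is finite over $k[\![\rho]\!]$, so it has an embedding into $\Lambda$ which sends $\rho$ to $\tau$ and rescales the valuation.

Third, let $R\subset\Lambda$ be a discrete valuation ring which is finite over $k\PS$, and let $P$ be flat and of finite type over $R$. Then every $k$-point of the special fiber is the reduction of a $\Lambda$-point of $P$. To see this, cut the complete local ring down to a one dimensional domain in which the uniformizer is nonzero. This domain is finite over $R$, so it embeds in $\Lambda$.

\subsubsection{Chow Forms}\label{sec-chow}
Let $W\subset\Aff^r$ be a nonempty reduced closed subscheme of pure dimension $n$. Let $\overline W$ be its closure in $\PP^r$, which has coordinates $[w_0:w]$. The \emph{Chow form} of $W$ is a nonzero polynomial $\Phi(A,\lambda)$ in an $(n+1)\times r$ matrix $A$ and a vector $\lambda$ of length $n+1$. Over every algebraically closed extension of $k$, it vanishes exactly when the system $Aw=\lambda w_0$ has a solution in $\overline W$ \cite[I.3]{KollarRC}. Expand
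\[
\Phi(A,Ax+\lambda)=\sum_{j=0}^D\Phi_j(x;A,\lambda),
\]
where $\Phi_j$ is homogeneous of degree $j$ in $\lambda$ and $D$ is the degree of $\Phi$ in $\lambda$. We define $\fc_j\subset k[x_1,\dots,x_r]$ to be the ideal generated by the coefficients of $\Phi_j$, viewed as a polynomial in $(A,\lambda)$.

The ideal $\fc_0$ vanishes on $W$, which forces $D\geq1$. Since $\Phi_D$ is nonzero and independent of $x$, we have $\fc_D=(1)$.

The \emph{leading form} of a nonzero polynomial over $\Omega$ is obtained by dividing by a coefficient of least valuation and reducing to $k$. It is well defined up to a scalar.

\begin{lem}\label{lem-chow}
Let $\gamma\in\Lambda^r$ and $0\neq\epsilon\in\Lambda$. Let $W_0\subset\PP^r(k)$ be the set of reductions of the $\Omega$-points of $\epsilon^{-1}(\overline W-\gamma)$, and let $\Psi$ be the leading form of $\sum_j\epsilon^j\Phi_j(\gamma;A,\lambda)$.
\begin{enumerate}
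\item The set $W_0$ is closed of pure dimension $n$, and $\Psi(A,\lambda)=0$ if and only if $Aw=\lambda w_0$ has a solution in $W_0$.
\item Some point of $W(\Lambda)$ is congruent to $\gamma$ modulo $\epsilon$ if and only if
\begin{equation}\label{eq-distance}
v_\gamma(\fc_0)\geq\min_{j\geq1}\big(j\,v(\epsilon)+v_\gamma(\fc_j)\big).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Choose $R$ as above containing $\epsilon$ and the coordinates of $\gamma$. Let $\mathcal W\subset\PP^r_R$ be the closure of $\epsilon^{-1}(\overline W-\gamma)$. It is flat over $R$, so the underlying set of its special fiber is $W_0$, and has pure dimension $n$. The generic fiber has Chow form $\Phi(A,A\gamma+\epsilon\lambda)=\sum\epsilon^j\Phi_j(\gamma;A,\lambda)$. Let $\tilde\Psi$ be this polynomial divided by a coefficient of least valuation.

The scheme of triples $([w_0:w],A,\lambda)$ with $[w_0:w]\in\mathcal W$ and $Aw=\lambda w_0$ is a vector bundle over $\mathcal W$, hence flat over $R$. So a solution over $k$ lifts to one over $\Lambda$, and gives a zero of $\Psi$. Conversely, the hypersurface $\tilde\Psi=0$ is flat over $R$, so a zero of $\Psi$ lifts to a zero of $\tilde\Psi$ over $\Lambda$. The lifted system has a solution in $\mathcal W(\Omega)$, whose reduction solves the original system. This proves 1.

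The point in 2 exists if and only if $W_0$ is not contained in the hyperplane $w_0=0$. Inequality \eqref{eq-distance} holds if and only if $\Psi$ involves $\lambda$. If $[1:w]\in W_0$, then $\Psi(A,Aw)=0$ for all $A$, so $\Psi$ involves $\lambda$. If $W_0$ lies in $w_0=0$, then by 1 the vanishing of $\Psi(A,\lambda)$ does not depend on $\lambda$. For general $A$ the polynomial $\Psi(A,\cdot)$ then has no zeros and is constant. So $\Psi$ does not involve $\lambda$.
\end{proof}

\subsection{Statements and Proofs}
Cancellation gives lifting of immersed arcs with a loss of one in the order. The role of the extra factor $\Aff^1$ will be to remove that loss.

\begin{lem}\label{lem-immersed}
Suppose that \eqref{eq-cancel} holds for every $X\subset Y$ of the form $\Spec k[\tau]/(\tau^n)$. Let $\gamma$ be an immersed arc in $Z$ which lies in $Y$ modulo $\tau^\beta$, where $\beta\geq2$. Then some point of $Y(\Lambda)$ is congruent to $\gamma$ modulo $\tau^{\beta-1}$.
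\end{lem}

\begin{proof}
We may assume that $Z$ is closed in $\Aff^r$, and that $x_1(\gamma)$ has order one. Automorphisms of $k\PS$ extend to $\Lambda$, so we may assume that $x_1(\gamma)=\tau$. Choose polynomials $g_i$ with $x_i(\gamma)\equiv g_i(\tau)$ modulo $\tau^\beta$. The kernel of $\OO(Z)\to k[\tau]/(\tau^\beta)$ is
\[
I=\big(x_1^\beta,\ x_2-g_2(x_1),\ \dots,\ x_r-g_r(x_1)\big),
\]
and it contains $J$. Put $f=x_1^{\beta-1}$. The ideal $I+(f)$ defines a subscheme of $Y$ isomorphic to $\Spec k[\tau]/(\tau^{\beta-1})$. By theorem \ref{thm-single} and lemma \ref{lem-regular}, it satisfies the hypothesis of lemma \ref{lem-closure}. Since $v_\gamma(f)<v_\gamma(I)$, we have $f\notin\overline I$. Hence $f$ is not integral over $I$ modulo $J$.

So there is an arc $\gamma'$ in $Y$ with $v_{\gamma'}(f)<v_{\gamma'}(I)$. Then $\rho=x_1(\gamma')$ is nonzero and has positive order, and $x_i(\gamma')\equiv g_i(\rho)$ modulo $\rho^{\beta-1}$. An embedding into $\Lambda$ which sends $\rho$ to $\tau$ gives the required point.
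\end{proof}

\begin{proof}[Proof of theorem \ref{thm-stable}]
Condition 3 is local by definition, and conditions 1 and 2 are local by theorem \ref{thm-main} and by inspection respectively. So we may assume that $Z$ is closed in $\Aff^r$ and that $Y\neq\emptyset$. We apply lemma \ref{lem-chow} to $W=Y_{\red}$. Clearly 1 implies 2.

\medskip\noindent\textbf{2 implies 3.}
Let $\gamma$ be an arc in $Z$ which lies in $Y$ modulo $\tau^\beta$. For $n\geq2$, the arc $(\gamma(\tau^n),\tau)$ in $Z\times\Aff^1$ is immersed and lies in $Y\times\Aff^1$ modulo $\tau^{n\beta}$. By lemma \ref{lem-immersed}, some point of $Y(\Lambda)$ is congruent to $\gamma(\tau^n)$ modulo $\tau^{n\beta-1}$. By lemma \ref{lem-chow},
\[
n\,v_\gamma(\fc_0)\geq\min_{j\geq1}\big(j(n\beta-1)+n\,v_\gamma(\fc_j)\big).
\]
Dividing by $n$ and letting $n$ tend to infinity, we obtain \eqref{eq-distance} with $\epsilon=\tau^\beta$. So $\gamma$ lifts.

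\medskip\noindent\textbf{3 implies 1.}
Condition 3 passes to $Y\times T\to Z\times T$, since we can leave the $T$ component of an arc unchanged. So it suffices to show that 3 implies that $Y\to Z$ is cancellative. We check condition 2 of lemma \ref{lem-regular}.

Let $I\supset J$, let $f\in J\cap I^b$, and let $\gamma$ be an arc. Put $\alpha=v_\gamma(I)$ and $\beta=v_\gamma(J)$, so that $\alpha\leq\beta$. We must show that $v_\gamma(f)\geq\beta+(b-1)\alpha$. This is clear if $\beta$ is $0$ or $\infty$. Otherwise choose $\gamma'\in Y(\Lambda)$ congruent to $\gamma$ modulo $\tau^\beta$. Both $\gamma$ and $\gamma'$ map $I$ into $\tau^\alpha\Lambda$. Changing one factor at a time, we see that their values on a product of $b$ elements of $I$ are congruent modulo $\tau^{\beta+(b-1)\alpha}$. The same then holds for $f$, and $f(\gamma')=0$.

\medskip\noindent\textbf{3 is equivalent to 4.}
Put $\fa=\sum_{j\geq1}\fc_jJ^j$, so that $J^D\subset\fa$. Condition 4 says that $v_\gamma(\fc_0)\geq v_\gamma(\fa)$ for every arc $\gamma$. If $v_\gamma(J)$ is $0$ or $\infty$, this inequality holds and $\gamma$ lifts. Otherwise, lemma \ref{lem-chow} with $\epsilon=\tau^{v_\gamma(J)}$ shows that the inequality holds if and only if $\gamma$ lifts.

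\medskip\noindent\textbf{5 implies 2.}
Condition 5 passes to $Y\times\Aff^1\to Z\times\Aff^1$. So it suffices to show that it implies condition 4 of theorem \ref{thm-main}. We use the growth criterion \cite[Theorem 2.1]{LJT}: a germ $f$ is integral over $(g_1,\dots,g_n)$ if and only if $|f|\leq C|g|$ near the point, for some $C$.

Let $g$ generate $I\supset J$, and let $f$ be integral over $I$ modulo $J$. Then $|f|\leq C|g|$ on $Y$ near $y$. Given $z\in Z$ near $y$, choose $w\in Y$ with $|w-z|\leq C|t(z)|$. The functions $f$ and $g$ are Lipschitz near $y$, so $|f(z)|\leq C'(|g(z)|+|t(z)|)$. As $J\subset I$, this shows that $f\in\overline I$.

\medskip\noindent\textbf{3 implies 5.}
Suppose that 5 fails at $y$. Then $(y,0)$ is in the closure of the semialgebraic set
\[
\{(z,\delta)\in Z(\CC)\times\mathbb R:\ |t(z)|<\delta\,\dist(z,Y)\}.
\]
By the curve selection lemma \cite[8.1.13]{BCR}, there is a real analytic path $(\gamma(\tau),\delta(\tau))$ which starts at $(y,0)$ and lies in this set for small $\tau>0$. For these $\tau$ we have $\gamma(\tau)\notin Y$. So the Taylor series of $\gamma$ is an arc with $1\leq\beta=v_\gamma(J)<\infty$.

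Let $g$ be the truncation of $\gamma$ modulo $\tau^\beta$, and let $Q\subset\Aff^r\times\Aff^1$ be the Zariski closure of
\[
\{(w,\tau):\ \tau\neq0,\ g(\tau)+\tau^\beta w\in Y\}.
\]
A lift of $\gamma$ gives a $\Lambda$-point of $Q$, whose reduction is a point with $\tau=0$. Through this point there is a curve in $Q$ on which $\tau$ is not constant. By the open mapping theorem, $\tau$ takes all small values on a bounded part of this curve. Hence $\dist(\gamma(\tau),Y)=O(\tau^\beta)$. On the other hand $|t(\gamma(\tau))|$ is bounded below by a positive multiple of $\tau^\beta$. This contradicts $\delta(\tau)\to0$.
\end{proof}

In characteristic zero, a curve inside $Y$ can play the role of the extra factor.

\begin{prop}\label{prop-finite}
Suppose that $k$ is algebraically closed of characteristic zero and that $Y\to Z$ is cancellative. Then it is stably cancellative on the complement of finitely many closed points of $Y$.
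\end{prop}

\begin{proof}
Assume that $Z$ is closed in $\Aff^r$, and let $\fa=\sum_{j\geq1}\fc_jJ^j$ as before. Let $\pi:\tilde Z\to Z$ be the normalized blowup of $Z_{\red}$ along $\fa$. Only finitely many prime divisors $F\subset\tilde Z$ satisfy $\ord_F\fc_0<\ord_F\fa$, and they all lie over $Y$. Away from their images we have $\fc_0\OO_Z\subset\overline\fa$, so arcs centered there lift. It remains to show that each such $F$ maps to a point.

Suppose that it does not. At a general point $q\in F$, both $\tilde Z$ and $F$ are smooth. Since the characteristic is zero, $d\pi$ is nonzero on $T_qF$. Moreover each of the ideals $J$ and $\fc_j$ pulls back near $q$ either to zero or to a power of a local equation $\phi$ of $F$.

Fix $n>D$. Choose an arc at $q$ on which $\phi=\tau^n$, and whose tangent vector lies in $T_qF$ and is not killed by $d\pi$. Its image $\gamma$ is immersed, and $v_\gamma=n\ord_F$ on the ideals $J$ and $\fc_j$. Put $\beta=v_\gamma(J)\geq2$. For $1\leq j\leq D$ we have $\ord_F\fc_0+1\leq j\ord_FJ+\ord_F\fc_j$, and so
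\[
v_\gamma(\fc_0)\leq j\beta+v_\gamma(\fc_j)-n<j(\beta-1)+v_\gamma(\fc_j).
\]
By lemma \ref{lem-chow}, no point of $Y(\Lambda)$ is congruent to $\gamma$ modulo $\tau^{\beta-1}$. This contradicts lemma \ref{lem-immersed}.
\end{proof}

\section{Example: Linear Sections}\label{sec-linear}

\subsection{General Linear Sections}
The idea is to magnify $Z$ around an arc which does not lift. The limit meets $L$ in too large a dimension. Such limits are recorded by a parameter space of dimension $m$, which is too small to affect a general $L$.

\begin{proof}[Proof of theorem \ref{thm-bertini}]
The universal linear section is a vector bundle over $Z$, cut out in $Z\times(\Aff^{r+1})^d$ by a regular sequence. By generic flatness the sequence stays regular on a general fiber. So for general $L$, the scheme $Y=Z\cap L$ is regularly embedded with normal bundle $\OO(1)^{\oplus d}$.

By theorem \ref{thm-stable}, it remains to show that arcs lift. For this we may replace $Z$ by its reduced closure and work in one standard affine chart at a time. So let $Z\subset\Aff^r$ be closed and reduced. Write $L=\{\ell(x)=a\}$, where $\ell=(\ell_1,\dots,\ell_d)$ consists of linear forms and $a\in k^d$. The pairs $(\ell,a)$ form a space of dimension $dr+d$.

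\medskip\noindent\textbf{A small set of pairs.}
Let $\Phi_j$ and $\fc_j$ now be the objects attached to $W=Z$. On each component of $Z$ on which $\Phi_j$ does not vanish identically, $x\mapsto[\Phi_j(x;\cdot)]$ is a rational map to a projective space of polynomials in $(A,\lambda)$. Let $\Gamma$ be the union of the closures of the graphs of these maps, over all $j$ and all such components. Then $\dim\Gamma\leq m$. If $\gamma$ is an arc in $Z$ with center $x$ and $\Phi_j(\gamma;\cdot)\neq0$, then $x$ and the leading form of $\Phi_j(\gamma;\cdot)$ give a point of $\Gamma$.

For a polynomial $\Psi(A,\lambda)$, let $S_\Psi$ be the set of those $\ell$ such that $\Psi(A,\lambda)=0$ whenever the first $d$ rows of $A$ are $\ell_1,\dots,\ell_d$ and the first $d$ entries of $\lambda$ are zero. This is a closed condition on $(\Psi,\ell)$. Therefore
\[
\Xi=\{(x,\Psi,\ell):\ (x,\Psi)\in\Gamma,\ \ \ell\in S_\Psi,\ \ \dim S_\Psi\leq dr-(m-d+1)\}
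\]
is constructible, of dimension at most $dr+d-1$. Its image under $(x,\Psi,\ell)\mapsto(\ell,\ell(x))$ is not dense. We will show that $(\ell,a)$ lies in this image if $Y$ has pure dimension $m-d$ and some arc does not lift.

\medskip\noindent\textbf{Magnifying around an arc.}
Let $\gamma$ be such an arc, with center $x$. Put $\beta=v_\gamma(J)$, which is finite and positive, and note that $\ell(x)=a$. Inequality \eqref{eq-distance} for $Y_{\red}$ fails when $v(\epsilon)=\beta$. So it also fails when $v(\epsilon)$ is slightly smaller. Choose $\epsilon$ with $0<v(\epsilon)<\beta$ such that
\begin{itemize}
\item no point of $Y(\Lambda)$ is congruent to $\gamma$ modulo $\epsilon$, and
\item the minimum of $j\,v(\epsilon)+v_\gamma(\fc_j)$ over $0\leq j\leq D$, for the ideals attached to $Z$, is attained for only one $j$.
\end{itemize}
The second requirement excludes only finitely many values of $v(\epsilon)$.

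Apply lemma \ref{lem-chow} to $Z$, $\gamma$ and $\epsilon$. We obtain a set $Z_0\subset\PP^r$ of pure dimension $m$ and a polynomial $\Psi$. By the choice of $\epsilon$, the polynomial $\Psi$ is the leading form of a single $\Phi_j(\gamma;\cdot)$. So $(x,\Psi)\in\Gamma$.

A closed subset of $\PP^r$ meets every subspace given by $m-d+1$ linear equations if and only if its dimension is at least $m-d+1$. So part 1 of lemma \ref{lem-chow} gives
\begin{equation}\label{eq-improper}
S_\Psi=\{\ell':\ \dim(Z_0\cap\{\ell'(w)=0\})\geq m-d+1\}.
\end{equation}

\medskip\noindent\textbf{The form $\ell$ belongs to $S_\Psi$.}
Let $\mathcal Z\subset\Aff^r_R$ be the closure of $\epsilon^{-1}(Z-\gamma)$, with $R$ as in the proof of lemma \ref{lem-chow}. The origin of the special fiber lies on $\mathcal Z$, and by flatness the local ring there has dimension $m+1$. In the new coordinates the equations of $L$ are
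\[
\ell(w)+\epsilon^{-1}(\ell(\gamma)-a)=0.
\]
Their constant terms have positive valuation. So they cut out a subscheme $\mathcal Y\subset\mathcal Z$ whose local dimension at the origin is at least $m-d+1$. No component of $\mathcal Y$ through the origin dominates $\Spec R$, since such a component would give a point of $Y(\Lambda)$ congruent to $\gamma$ modulo $\epsilon$. So these components lie in $Z_0\cap\{\ell(w)=0\}$, and $\ell\in S_\Psi$ by \eqref{eq-improper}.

\medskip\noindent\textbf{The dimension of $S_\Psi$.}
Let $\ell'\in S_\Psi$. By \eqref{eq-improper} there is a first $i\leq d$ such that $\ell'_i$ vanishes on a component of $Z_0\cap\{\ell'_1=\dots=\ell'_{i-1}=0\}$. That intersection has pure dimension $m-i+1$. The linear forms on $\PP^r$ which vanish on a variety of this dimension form a vector space of dimension at most $r-(m-i+1)$. Thus, given $i$ and the previous forms, $\ell'_i$ lies in a finite union of subspaces of $k^r$ of codimension at least $m-d+1$. Hence $\dim S_\Psi\leq dr-(m-d+1)$, and $(x,\Psi,\ell)\in\Xi$ as required.
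\end{proof}

\subsection{Transverse Sections}
Over $\CC$ there is also an explicit sufficient condition. Recall that a stratification satisfies Whitney's condition (a) if, whenever points of one stratum converge to $y$, every limit of their tangent spaces contains the tangent space to the stratum through $y$.

\begin{cor}\label{cor-whitney}
Let $Z$ be a pure dimensional closed subscheme of a smooth complex variety $P$, with a finite stratification by smooth locally closed subvarieties satisfying condition (a). Let $H\subset P$ be a smooth closed subvariety of codimension $d$ which is transverse to every stratum. If $Y=Z\cap H\to Z$ is a regular embedding of codimension $d$, then it is stably cancellative.
\end{cor}

\begin{proof}
We check condition 5 of theorem \ref{thm-stable} at $y\in Y$. We may assume that $P\subset\CC^r$ and that $H$ is defined by $t=(t_1,\dots,t_d)$. The differential $dt$ is surjective on the tangent space to the stratum through $y$. By condition (a) and the compactness of Grassmannians, there are $\kappa>0$ and a closed ball $U$ around $y$ with the following property. For each $w\in Z\cap U$, the image under $dt$ of the unit ball of the tangent space to the stratum at $w$ contains the ball of radius $2\kappa$.

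For $z\in Z$ close to $y$, let $w$ minimize $|t(w)|+\kappa|w-z|$ on $Z\cap U$. Then $\kappa|w-z|\leq|t(z)|$, so $w$ is in the interior of $U$. If $t(w)\neq0$, we can move $w$ in its stratum, with speed at most one, so that $|t|$ decreases at rate $2\kappa$. This contradicts minimality. So $w\in Y$, and $\dist(z,Y)\leq\kappa^{-1}|t(z)|$.
\end{proof}

\subsection{A Collection of Examples}
The first two examples are stably cancellative without being formal products. The other three show that the distinctions made in the theorems are needed. The field is algebraically closed except in the last example.

\begin{ex}\label{ex-whitney}
Let $Z\subset\Aff^3$ be Whitney's surface $xy(x-y)(x-wy)=0$. Theorem \ref{thm-bertini} applies to a general plane section $Y$. At the point where $Y$ meets the $w$-axis, $Z$ is not formally the product of $Y$ with a line, because the cross ratio of its four branches varies along the axis.
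\end{ex}

\begin{ex}
Let $F$ be a nonconstant polynomial in $x_1,\dots,x_n$, let $Z=\{t^q=F(x)\}$ and let $Y=\{t=0\}$. We claim that $Y\to Z$ is cancellative, and then stably so, exactly when $q$ is at least the multiplicity $\mu$ of $Y$ at each of its points. The condition is necessary, since $Z$ has multiplicity $\min(q,\mu)$.

Conversely, let $(x(\tau),t(\tau))$ be an arc with $0<v(t)=\beta<\infty$, centered at a point of multiplicity $\mu\leq q$. Choose $\theta\in k^n$ outside the tangent cone to $Y$ there. By Weierstrass preparation, the polynomial $F(x(\tau)+\lambda\theta)$ in $\lambda$ has $\mu$ roots of positive valuation, and their valuations add up to $q\beta$. One of them has valuation at least $\beta$, and $(x(\tau)+\lambda\theta,0)$ is a lift.

For instance, this applies to $t^2=x_1x_2+x_3x_4$. Here $Y$ is singular and $Z$ has an isolated singularity, so $Z$ is not a formal product along $Y$.
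\end{ex}

\begin{ex}\label{ex-cusp}
Let $Z$ be defined by $F=y^2-x^3-tx$, and let $Y=\{t=0\}$ be the cuspidal cubic. The arc $(x,y,t)=(\tau,0,-\tau^2)$ lies in $Y$ modulo $\tau^2$. It does not lift, since no point of $Y(\Lambda)$ has $v(x)=1$ and $v(y)\geq2$. So $Y\times\Aff^1\to Z\times\Aff^1$ is not cancellative.

Nevertheless $Y\to Z$ is cancellative. By corollary \ref{cor-retraction}, it suffices to check condition 2 of theorem \ref{thm-main} at the origin. Let $I\ni t$ be primary to the maximal ideal, and put $n=e(I/J)$. Then $n\geq2$ is the least order of an element of $I$ on the normalization of $Y$. So $I$ is contained in the ideal generated by $t$ and the monomials $x^iy^j$ with $2i+3j\geq n$. Theorem \ref{thm-single} gives $e(I)\leq n$.

For the opposite inequality, give $x,y,t$ positive weights $w_1,w_2,w_3$. Let $\nu$ be the weighted order of $F$, and suppose that $I$ is generated by elements of weighted order at least $\lambda$. Counting dimensions in the weighted associated graded ring of $Z$ gives
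\[
e(I)\geq\frac{\lambda^2\nu}{w_1w_2w_3}.
\]
We may take $(w_1,w_2,w_3;\lambda,\nu)$ to be $(1,1,1;1,2)$ if $n=2$, to be $(1,2,2;2,3)$ if $n=3$, and to be $(2,3,n;n,6)$ if $n\geq4$. In each case $e(I)\geq n$.

In particular, the finite set in proposition \ref{prop-finite} can be nonempty.
\end{ex}

\begin{ex}
Projectivity cannot be dropped from the last assertion of theorem \ref{thm-single}. Take $Z=\Aff^2$, $J=(xy^2)$ and $I=(x^2,xy)$. Both sides of \eqref{eq-cancel} equal $[X_{\red}]$, because $A_0X=0$. But $J\subset(x,y)I$, so $K$ contains the whole fiber of $C_XZ$ over the origin, which has dimension two.
\end{ex}

\begin{ex}
Condition 4 of theorem \ref{thm-main} is not sufficient over a finite field. Take $k=\mathbb F_2$, $Z=\{t^2=xy(x+y)\}$ and $Y=\{t=0\}$. The multiplicities of $Z$ and $Y$ at the origin are $2$ and $3$, so the embedding is not cancellative. Condition 4 holds away from the origin by corollary \ref{cor-retraction}.

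At the origin, let $f$ be integral over $I$ modulo $J$, and let $v$ come from a local homomorphism of $\OO_{Z,0}$ to a discrete valuation ring. Note that $v(I)\leq v(t)$. Each of the three nonzero linear forms in $x$ and $y$ vanishes on a branch of $Y$. It follows that every ideal of $\OO_{Y,0}$ containing $\fm^2$ is integrally closed, so $f\in I+\fm^2$. If $v(t)\leq2v(\fm)$, this gives $v(f)\geq v(I)$.

Otherwise, two of the three forms have value $v(\fm)$, and the third form $\ell$ has $v(\ell)=2v(t)-2v(\fm)\geq v(t)$. Since $\OO_{Z,0}/(t,\ell)$ is a discrete valuation ring, $f\in I+(\ell)$. Again $v(f)\geq v(I)$. Hence $f\in\overline I$.
\end{ex}

\end{document}
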